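# Any Number of Pendants for Polya: All loops in the SU(2) sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hagedorn temperature of the planar SU(2) sector of $\mathcal N=4$ super Yang-Mills theory to all orders in the 't Hooft coupling. It was previously known through two loops. Using only the locality of the dilatation operator, we show that the singular part of the partition function keeps its Polya form at every order, with a corrected partition function for the letters. Assuming the asymptotic Bethe ansatz, including the dressing phase, we derive a closed integral equation for this function. The resulting series for the Hagedorn temperature has a nonzero radius of convergence, and we give it explicitly through six loops. Through four loops we also obtain it directly from the dilatation operator, without the Bethe ansatz.

## 1. Introduction

The density of states of a large-$N$ gauge theory on $\mathbb R\times S^3$ grows exponentially, at a rate set by the Hagedorn temperature. At zero coupling this rate follows from Polya's enumeration of necklaces [1,2]. At weak coupling the planar dilatation operator of $\mathcal N=4$ super Yang-Mills theory acts as a spin-chain Hamiltonian [3]. Spradlin and Volovich [4] computed the one-loop correction by representing this Hamiltonian as a "pendant" hung on the necklace.

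Gómez-Reino, Naculich and Schnitzer [5] carried the count to two loops in the SU(2) sector. With $g^2=\lambda/(4\pi)^2$ and $T_0=1/\ln2$, they found

$$
\frac{T_H}{T_0}=1+g^2-\frac32\,(2+\ln2)\,g^4+O(g^6). \tag{1.1}
$$

Their method treats interactions between pairs of spins. From three loops on, the dilatation operator contains multi-spin interactions, and many pendants must be hung at once.

Later work took other directions. Harmark and Orselli [6] studied a low-temperature limit with near-critical chemical potentials, in which only the SU(2) sector and its *one-loop* Hamiltonian survive. They related the Hagedorn temperature to the free energy of the Heisenberg chain, which they expanded using Takahashi's integral equation [7]. Suzuki [8] computed the one-loop partition function of the sector with general chemical potentials. For the full theory, Harmark and Wilhelm [9] obtained the Hagedorn temperature from the quantum spectral curve, through seven loops and numerically; see also [10]. That quantity counts a different set of states, and the limit of [6] that isolates the SU(2) sector removes the higher loops. To our knowledge, (1.1) is the highest order known for the sector itself.

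In this paper we solve the problem to all orders. Our results are the Polya formula (3.6) for the interacting theory, the closed equations (5.1)–(5.3) for $T_H$, the convergence of their weak-coupling expansion, and the six-loop series (6.8). The Polya formula and the first four orders of the series do not use integrability. The remaining results assume the asymptotic Bethe ansatz, as stated in Section 2.

We rely on several known ideas. These are the relation between $T_H$ and a free energy [6], the map from long-range to inhomogeneous chains [11], the transfer-matrix derivation of Takahashi's equation [7], and the inclusion of higher charges in that formalism [12]. We also use the interpretation of the dressing phase as a $T\bar T$-like deformation [13], whose thermodynamic flow equations were studied in [14].

Section 2 collects the results we take as input. Section 3 sums over necklaces with any number of pendants. Section 4 computes the free energy of a general long-range integrable chain, and Section 5 specializes it to the dilatation operator. Section 6 contains the six-loop expansion and its checks, and Section 7 some concluding remarks.

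## 2. Partition function and dilatation operator

The single-trace operators of the SU(2) sector are words in two complex scalars. We identify them with the translation-invariant states of a periodic spin-$\frac12$ chain of length $L$, on which

$$
D=L+\delta D,\qquad \delta D=\sum_{k\ge1}g^{2k}D_{2k}. \tag{2.1}
$$

Let $T$ be the translation operator and $x=e^{-\beta}$. The single-trace and full planar partition functions are [4,5]

$$
Z(x)=\sum_{L\ge2}\frac1L\sum_{k=1}^L{\rm Tr}_L[T^kx^D],\qquad
\mathcal Z(x)=\exp\sum_{r\ge1}\frac{Z(x^r)}r. \tag{2.2}
$$

All expressions are formal power series in the coupling unless stated otherwise. We use two properties of $D$.

**Locality.** For $L>k$, the operator $D_{2k}$ is the sum of the translates of a fixed density acting on $k+1$ adjacent sites [3]. We say that this density covers $k$ bonds. Wrapping interactions do not appear before order $g^{2L}$.

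**Integrability.** We use rapidities $u$ equal to $-i$ times the usual ones, and define

$$
u=y-\frac{g^2}{y},\qquad \Delta h(u)=h(u+\tfrac12)-h(u-\tfrac12), \tag{2.3}
$$

with $y(u)\sim u$ at infinity. Refs. [15] construct a family of commuting SU(2)-invariant charges $Q_n$, $n\ge1$. They depend on formal parameters $g^2$, $a_m$ and $B_{mn}=-B_{nm}$, and each coefficient in their expansion is a sum of translates of finite-range densities. To any fixed order and for large enough $L$, they are diagonalized by Bethe states with eigenvalues

$$
Q_n=\sum_k\Delta y^{-n}(u_k), \tag{2.4}
$$

where

$$
e^{L\Delta p(u_k)}=\exp\Big[\sum_{m,n}B_{mn}\,\Delta y^{-m}(u_k)\,Q_n\Big]\prod_{j\ne k}\frac{u_k-u_j+1}{u_k-u_j-1},
\qquad p=\ln y+\sum_{m\ge1}a_my^{-m}. \tag{2.5}
$$

As usual, solutions are counted, and singular ones regularized, as for the inhomogeneous Heisenberg chain, whose charges are defined by its transfer matrix.

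The standard integrability hypothesis [11,16] is that $\delta D=2g^2Q_1$, up to a similarity transformation and wrapping, at the point

$$
a_m=0,\qquad B_{mn}=\begin{cases}(-1)^nK_{mn}&m+n\text{ odd},\\0&m+n\text{ even},\end{cases} \tag{2.6}
$$

where

$$
K_{mn}=4g^{m+n}\int_0^\infty dt\,\frac{J_m(2gt)J_n(2gt)}{t(e^t-1)}. \tag{2.7}
$$

This is the dressing phase of Beisert, Eden and Staudacher [16] in our variables. In particular $B_{12}$ is their $\beta_{2,3}$. The hypothesis has been established through four loops [17].

## 3. Pendants and the Hagedorn temperature

In this section we use locality alone. Expand $x^D=x^Le^{-\beta\,\delta D}$ into ordered products of densities, and call each density in a product a pendant. Fix $k$, and set $m=\gcd(k,L)$ and $n=L/m$.

Sort the bonds into $m$ classes according to their position modulo $m$. Call a class *free* in a given product if no pendant covers any of its bonds. A product with no free class covers at least $m$ bonds, so it is $O(g^{2m})$. Wrapping terms are at least as small, since $m\le L$.

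The other products can be summed exactly. Let $Z^{\rm op}_j(x)$ be the partition function of an open chain of $j$ sites, whose Hamiltonian contains those densities that fit on it. Choose a nonempty set $S$ of classes and require them all to be free. This cuts the circle $\mathbb Z_m$ into arcs of lengths $j_1,\dots,j_{|S|}$, and cuts the necklace into $n$ copies of each arc.

Since $k/m$ is prime to $n$, the operator $T^k$ permutes the copies of each arc in a single cycle. The trace of a cyclic permutation times $M^{\otimes n}$ is ${\rm tr}\,M^n$. These products therefore contribute $\prod_iZ^{\rm op}_{j_i}(x^n)$.

Let $\Omega(\xi)=\sum_{j\ge1}Z_j^{\rm op}(x^n)\,\xi^j$, and let $[\xi^m]$ denote the coefficient of $\xi^m$. The sum over all $S$ with $|S|=c$ is $(m/c)[\xi^m]\Omega^c$. Inclusion–exclusion attaches the sign $(-1)^{c+1}$, so

$$
{\rm Tr}_L[T^kx^D]=m\,[\xi^m]\ln\big(1+\Omega(\xi)\big)+O(g^{2m}). \tag{3.1}
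$$

Now let $\Gamma_j$ be the part of $Z_j^{\rm op}$ in which every bond is covered. Then $\Gamma_1(x)=2x$ and $\Gamma_j=O(g^{2j-2})$. Cutting an open chain at its uncovered bonds gives $1+\Omega=(1-\sum_j\Gamma_j\xi^j)^{-1}$. Define the corrected letter partition function $\hat z$ as the unique series with

$$
\sum_{j\ge1}\Gamma_j\,\hat z^{-j}=1,\qquad \hat z(x)=2x\,e^{W(\beta)},\qquad W=O(g^2). \tag{3.2}
$$

Each order of $W$ is a polynomial in $\beta$. Dividing by $1-\hat z\xi$, we find

$$
1-\sum_j\Gamma_j\xi^j=(1-\hat z\xi)\Big(1+\sum_{j\ge1}U_j\xi^j\Big),\qquad
U_j=\sum_{i>j}\Gamma_i\,\hat z^{\,j-i}=O(g^{2j}). \tag{3.3}
$$

The second factor contributes only $O(g^{2m})$ to (3.1). Hence

$$
{\rm Tr}_L[T^kx^D]=\hat z(x^n)^m+O(g^{2m}). \tag{3.4}
$$

This explains why the exceptional terms found in [4,5] occur only for $m=1$ at one loop, and for $m=1,2$ in $D_4$.

We next sum over $k$ and $L$. There are $\phi(n)$ values of $k$ with $L/m=n$, where $\phi$ is Euler's function, so

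$$
Z(x)=-\sum_{n\ge1}\frac{\phi(n)}n\ln\big[1-\hat z(x^n)\big]+R(x). \tag{3.5}
$$

The remainder $R$ collects the errors in (3.4) and removes the $L=1$ term.

At order $g^{2\nu}$, only terms with $m\le\nu$ contribute to $R$. For each of them there are $O(L^\nu)$ products of pendants. Each product touches at most $2\nu$ sites, and $T^k$ fixes all the other spins up to at most $m$ free choices, so its trace is bounded independently of $L$. The coefficients of $\hat z(x^n)^m/x^L$ also grow only polynomially with $L$. Thus every order of $R$ is a polynomial in $\beta$ whose coefficients are analytic for $|x|<1$ and vanish at $x=0$.

The same is then true of $\mathcal R(x)=\sum_rR(x^r)/r$. Using $\sum_{d|n}\phi(d)=n$ in (2.2), we obtain

$$
\boxed{\ \mathcal Z(x)=e^{\mathcal R(x)}\prod_{n=1}^\infty\frac1{1-\hat z(x^n)}\ } \tag{3.6}
$$

This is the zero-coupling formula of [1,2] with $2x$ replaced by $\hat z(x)$, up to a factor that is regular for $0<x<1$. The poles of increasing order that perturbation theory produces at $x=\frac12$ therefore resum to a single simple pole, as was assumed in [5]. Its position is given by $\hat z(x_H)=1$, that is,

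$$
\beta_H=\ln2+W(\beta_H). \tag{3.7}
$$

Setting $k=L$ in (3.4) identifies $W$:

$$
W=\lim_{L\to\infty}\frac1L\ln\big(2^{-L}\,{\rm Tr}_L\,e^{-\beta\,\delta D}\big). \tag{3.8}
$$

## 4. Free energy of the long-range chain

We now compute (3.8) for the whole family (2.5). Let $\rho$ be a diagonal $2\times2$ matrix with ${\rm tr}\,\rho=1$ and $\det\rho=s$, and write $\langle O\rangle={\rm Tr}_L[\rho^{\otimes L}O]$. The case needed in (3.8) is $s=\frac14$. Define $F$ by

$$
G=\Big\langle\exp\sum_nb_nQ_n\Big\rangle=e^{LF(a,b,B)}. \tag{4.1}
$$

Any fixed order in the parameters involves only finitely many densities of finite range. The argument leading to (3.4) then shows that, to this order, $F$ is independent of $L$ once $L$ is large.

It is convenient to collect the $b_n$ into a function

$$
f(u)=\sum_{n\ge1}b_n\,y(u)^{-n}=\sum_{n\ge1}f_nu^{-n}, \tag{4.2}
$$

so that $\sum_nb_nQ_n=\sum_k\Delta f(u_k)$. We treat the chain first without and then with the dressing phase.

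### Case (i): $B=0$

Following [11], let $\theta_1,\dots,\theta_L$ be the zeros of the polynomial part of $e^{Lp(u)}$ at large $u$. Give $g$ degree one and $a_m$ degree $m$. Up to terms of degree greater than $L$, we have $e^{Lp}=\prod_j(u-\theta_j)$, and

$$
\sum_jh(\theta_j)=L\oint\frac{du}{2\pi i}\,p'(u)h(u) \tag{4.3}
$$

for any $h$ regular at the origin. Equations (2.5) become the Bethe equations of a Heisenberg chain with inhomogeneities $\theta_j$.

The transfer matrix of that chain is $\mathsf t(v)={\rm tr}_0\prod_j(v-\theta_j+P_{0j})$, where $P$ is the transposition. With $q(u)=\prod_k(u-u_k)$, its eigenvalues are [18]

$$
\prod_j(v-\theta_j+1)\,\frac{q(v-\frac12)}{q(v+\frac12)}+\prod_j(v-\theta_j)\,\frac{q(v+\frac32)}{q(v+\frac12)}. \tag{4.4}
$$

Near $v=0$ the second term has degree $L$ in small quantities, and near $v=-1$ the first does. For small $v_\alpha,w_\alpha$ it follows, to this accuracy, that

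$$
\prod_{\alpha=1}^M\frac{\mathsf t(v_\alpha)\,\mathsf t(w_\alpha-1)}{\prod_j(v_\alpha-\theta_j+1)(w_\alpha-\theta_j-1)}=\exp\sum_k\Delta f(u_k),
\qquad f=\sum_{\alpha=1}^M\ln\frac{u-v_\alpha}{u-w_\alpha}. \tag{4.5}
$$

Here $f_n=\sum_\alpha(w_\alpha^n-v_\alpha^n)/n$. The first $M$ of these coefficients are algebraically independent, and $M$ is arbitrary. It therefore suffices to treat functions $f$ of this form.

The average of (4.5) is the partition function of a vertex model with $2M$ rows and $L$ columns. Read by columns, it equals ${\rm tr}\prod_j\tau(\theta_j)$, where

$$
\tau(\theta)=\frac{\tilde\tau(\theta)}{\prod_\alpha(v_\alpha-\theta+1)(w_\alpha-\theta-1)},\qquad
\tilde\tau(\theta)={\rm tr}_0\Big[\rho_0\prod_{l=1}^{2M}(\xi_l-\theta+P_{0l})\Big]. \tag{4.6}
$$

The $\xi_l$ run over the $v_\alpha$ and the $w_\alpha-1$. The $\tau(\theta)$ are themselves Heisenberg transfer matrices, so they commute with one another.

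When all $v_\alpha,w_\alpha,\theta_j$ vanish, the normalized factors in (4.5) are $T$ and $T^{-1}$. Then ${\rm tr}\,\tau(0)^L=1$ for every $L\ge1$. At this point, therefore, $\tau(0)$ has a simple eigenvalue $1$ and is nilpotent on the complementary subspace.

The rank-one spectral projector $\Pi$ for this eigenvalue of $\tau(0)$ continues analytically to small $v_\alpha,w_\alpha$, and it commutes with every $\tau(\theta)$. Let $\Lambda(\theta)={\rm tr}\,\Pi\tau(\theta)$. Each matrix $(1-\Pi)\tau(\theta_j)$ is one fixed nilpotent matrix plus terms of positive degree. A product of $L$ of them has degree at least $\lfloor L/4^M\rfloor$.

To any fixed order, then, $G=\prod_j\Lambda(\theta_j)$ for large $L$. By (4.3),

$$
F(a,b,0)=\mu_0-\sum_{m\ge1}m\,a_m\,\mu_m,\qquad\text{where}\quad
\ln\Lambda\Big(y-\frac{g^2}y\Big)=\sum_{m\in\mathbb Z}\mu_m\,y^m. \tag{4.7}
$$

The $\mu_m$ depend on $b$ but not on $a$.

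It remains to find $\Lambda$, for which we adapt the argument of [7]. For generic $v_\alpha,w_\alpha$, the function $\Lambda$ is rational and tends to $1$ at infinity. Its only poles are simple ones at $v_\alpha+1$ and $w_\alpha-1$. The quantum determinant relation [18] reads

$$
\tilde\tau(\xi_l)\,\tilde\tau(\xi_l+1)=s\prod_{l'}(\xi_{l'}-\xi_l+1)(\xi_{l'}-\xi_l-1). \tag{4.8}
$$

After division by the normalizations in (4.6), it says that

$$
\Lambda(\theta)\Lambda(\theta+1)-s\,e^{f(\theta+1)-f(\theta)} \tag{4.9}
$$

has no pole at $\theta=v_\alpha$ or at $\theta=w_\alpha-1$. This gives every residue of $\Lambda$ in terms of its values near the origin, where it is close to $1$. Summing the pole terms, we obtain

$$
\Lambda(u)=1+s\oint\frac{dv}{2\pi i}\,\frac1{\Lambda(v)}\left[\frac{e^{f(v+1)-f(v)}}{u-v-1}+\frac{e^{f(v)-f(v-1)}}{u-v+1}\right], \tag{4.10}
$$

where the contour is a small circle around the origin.

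The integral vanishes when $f=0$, so iteration gives a unique solution as a power series in the $f_n$. By the remark after (4.5), this solution is valid for arbitrary $f$. For $f\propto1/u$, equation (4.10) is Takahashi's equation.

### Case (ii): $B\neq0$

Replace $B$ by $tB$. The dressing phase enters (2.5) only through the shift $a\to a-tBQ/L$. The vector of eigenvalues of each Bethe state therefore satisfies

$$
Q(a,t)=Q\big(a-tB\,Q(a,t)/L,\;0\big). \tag{4.11}
$$

Differentiating with respect to $t$ and $a_m$ gives $\partial_tQ=-L^{-1}\sum_{m,n}B_{mn}Q_n\,\partial_{a_m}Q$. We insert this into (4.1) and sum over states:

$$
\partial_tG=-\frac1L\sum_{m,n}B_{mn}\Big[\partial_{a_m}\partial_{b_n}G-\big\langle(\partial_{a_m}Q_n)\,e^{b\cdot Q}\big\rangle\Big]. \tag{4.12}
$$

By the Hellmann–Feynman theorem, the derivative of the eigenvalue in the last term may be replaced by the derivative of the operator $Q_n$. That derivative is a sum of local densities. Adding it to the exponent in (4.1) with a source shows that the last term is $G\cdot O(L)$.

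The first term in the bracket is $G\,[L^2\,\partial_{a_m}F\,\partial_{b_n}F+O(L)]$. Comparing the leading powers of $L$, we find

$$
\partial_tF=-\sum_{m,n}B_{mn}\,\partial_{a_m}F\,\partial_{b_n}F. \tag{4.13}
$$

This is a flow equation of the type derived in [14]. Together with the initial condition (4.7), it fixes $F$ uniquely as a series in $t$.

To solve it, define $\hat b$ implicitly by

$$
\hat b_n=b_n+t\sum_{m\ge1}m\,\mu_m(\hat b)\,B_{mn}. \tag{4.14}
$$

Implicit differentiation shows that any function $\Phi(\hat b)$ obeys $\partial_t\Phi=\sum_{m,n}m\,\mu_m(\hat b)B_{mn}\,\partial_{b_n}\Phi$. Consequently

$$
F=\mu_0(\hat b)-\sum_{m\ge1}m\,a_m\,\mu_m(\hat b) \tag{4.15}
$$

satisfies (4.13). The whole effect of the dressing phase is thus to replace $b$ by $\hat b$ in the function $f$ that drives (4.10).

## 5. Specialization to the dilatation operator

We now set $t=1$, $s=\frac14$ and $b_n=-2\beta g^2\delta_{n1}$, and use (2.6). The equations are consistent with $f$ being odd and $\Lambda$ even. By uniqueness the solution has these parities, so $\mu_m=0$ for odd $m$. Combining (3.7), (4.10), (4.14) and (4.15), we arrive at our main result:

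$$
\Lambda(u)=1+\frac14\oint\frac{dv}{2\pi i}\,\frac1{\Lambda(v)}\left[\frac{e^{f(v+1)-f(v)}}{u-v-1}+\frac{e^{f(v)-f(v-1)}}{u-v+1}\right], \tag{5.1}
$$

$$
f(u)=-\frac{2\beta g^2}{y(u)}-\sum_{m=2,4,\dots}\ \sum_{n=1,3,\dots}\frac{m\,\mu_mK_{mn}}{y(u)^n},\qquad
\mu_m=\oint\frac{dy}{2\pi i}\,\frac{\ln\Lambda(y-g^2/y)}{y^{m+1}}, \tag{5.2}
$$

$$
W(\beta)=\mu_0,\qquad \frac1{T_H}=\ln2+W(1/T_H). \tag{5.3}
$$

These equations determine $T_H$, and the function $\hat z$ in (3.6), to all orders. If the two letters carry fugacities $c_1$ and $c_2$, the same derivation applies. One replaces $\frac14$ by $c_1c_2/(c_1+c_2)^2$ in (5.1), and $\ln2$ by $\ln(c_1+c_2)$ in (5.3).

We can also show that the perturbation series converges. Take $g$ complex with $|g|<\frac1{16}$, and choose the contours $|v|=\frac14$ and $|y|=\frac15$. Regard $\ell=\ln\Lambda$ as an element of the Banach space of functions analytic in $|u|<\frac14$ and continuous on the closed disc, with the supremum norm.

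Since $\frac15+\frac5{256}<\frac14$, the circle $|y|=\frac15$ is mapped into this disc, and $|\mu_m|\le5^m\|\ell\|$. The same inequality shows that $|y(u)|\ge\frac15$ whenever $|u|\ge\frac14$. The bounds $|J_m(2gt)|\le|gt|^me^{2|g|t}/m!$ and $(e^t-1)^{-1}\le e^{-t/2}/t$ give

$$
|K_{mn}|\le(4|g|^2)^{m+n}\,\frac{(m+n-2)!}{m!\,n!}\le(8|g|^2)^{m+n}. \tag{5.4}
$$

The double sum in (5.2) is therefore dominated by $\|\ell\|\sum m\,(5/32)^{m+n}$ at every point where $f$ is needed. It follows that the difference of the two sides of (5.1) is an analytic function of $(\ell,g^2,\beta)$ with values in the same Banach space.

At $g=0$ we have $f=0$, and the integral vanishes for every $\ell$. The equation becomes $e^\ell-1=0$, whose derivative at $\ell=0$ is the identity. By the analytic implicit function theorem, $\ell$ and $W$ are analytic in $(g^2,\beta)$ near $(0,\ln2)$.

Since $W$ vanishes identically at $g=0$, the same theorem applies to (5.3). Hence **the perturbation series for $T_H$ has a nonzero radius of convergence.**

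## 6. Six-loop Hagedorn temperature for the SU(2) sector

### 6.1 Solution by iteration

For odd $f$, equation (5.1) takes the form

$$
\Lambda(u)=1+A(1+u)+A(1-u),\qquad A(v)=\frac14\left[\frac{e^{f(v)+f(1-v)}}{\Lambda(v)}\right]_-, \tag{6.1}
$$

where $[\ ]_-$ keeps the negative powers of $v$. Each step of the iteration is a finite multiplication of Laurent series. For example, when $f=f_1/u$ the first three steps give

$$
4A=\frac{f_1}v+f_1^2\Big(\frac1{2v^2}+\frac1{2v}\Big)+f_1^3\Big(\frac1{6v^3}+\frac1{4v^2}+\frac1{4v}\Big)+\cdots .
$$

Continuing, with $\eta=1/(1-u^2)$, one finds

$$
\ln\Lambda=\tfrac12f_1\eta+\tfrac38f_1^2\eta^2+\tfrac18f_1^3\eta^3-\tfrac1{64}f_1^4(\eta^4+4\eta^2)-\tfrac1{32}f_1^5(\eta^5+\eta^3+\eta^2)+\cdots .
$$

In general, write $\ln\Lambda=\sum_k\ell_{2k}u^{2k}$. Then

$$
\mu_0=\sum_k\binom{2k}{k}(-g^2)^k\ell_{2k},\qquad \mu_2=\ell_2-4g^2\ell_4+15g^4\ell_6+\cdots,\qquad \mu_4=\ell_4+\cdots . \tag{6.2}
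$$

Because $f_{2j-1}=O(g^{2j})$, six loops require $\ell_{2k}$ only through order $g^{12-2k}$. To that accuracy, (6.1) gives

$$
\begin{aligned}
\ell_0={}&\tfrac12(f_1+f_3+f_5+f_7+f_9+f_{11})+f_1\big(\tfrac38f_1+\tfrac32f_3+\tfrac94f_5+3f_7+\tfrac{15}4f_9\big)\\
&+f_3\big(\tfrac{27}8f_3+\tfrac{75}4f_5+\tfrac{81}2f_7\big)+\tfrac{333}8f_5^2+f_1^2\big(\tfrac18f_1+\tfrac98f_3+\tfrac94f_5+\tfrac{15}4f_7\big)\\
&+f_1f_3\big(\tfrac{39}8f_3+\tfrac{117}4f_5\big)+\tfrac{49}8f_3^3-f_1^2\big(\tfrac5{64}f_1^2+\tfrac34f_1f_3+\tfrac{11}8f_1f_5+\tfrac{63}{16}f_3^2\big)\\
&-f_1^4\big(\tfrac3{32}f_1+\tfrac{25}{16}f_3\big)+\tfrac7{640}f_1^6,\\[4pt]
\ell_2={}&\tfrac12f_1+3f_3+\tfrac{15}2f_5+14f_7+\tfrac{45}2f_9+f_1\big(\tfrac34f_1+\tfrac{27}4f_3+\tfrac{75}4f_5+\tfrac{81}2f_7\big)\\
&+f_3\big(\tfrac{45}4f_3+72f_5\big)+f_1\big(\tfrac38f_1^2+\tfrac{39}8f_1f_3+\tfrac{117}8f_1f_5+\tfrac{147}8f_3^2\big)\\
&-f_1^3\big(\tfrac3{16}f_1+\tfrac{21}8f_3\big)-\tfrac5{16}f_1^5,\\[4pt]
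\ell_4={}&\tfrac12f_1+\tfrac{15}2f_3+35f_5+105f_7+f_1\big(\tfrac98f_1+\tfrac{75}4f_3+\tfrac{333}4f_5\big)+36f_3^2\\
&+f_1^2\big(\tfrac34f_1+\tfrac{117}8f_3\big)-\tfrac{11}{32}f_1^4,\\[4pt]
\ell_6={}&\tfrac12f_1+14f_3+105f_5+\tfrac32f_1^2+\tfrac{81}2f_1f_3+\tfrac54f_1^3,\\[4pt]
\ell_8={}&\tfrac12f_1+\tfrac{45}2f_3+\tfrac{15}8f_1^2,\qquad\qquad \ell_{10}=\tfrac12f_1 .
\end{aligned} \tag{6.3}
$$

We first omit the dressing phase. Then $f=b/y$ with $b=-2\beta g^2$, so that

$$
(f_1,f_3,\dots,f_{11})=b\,(1,\,-g^2,\,2g^4,\,-5g^6,\,14g^8,\,-42g^{10}).
$$

Denoting the corresponding values of $\mu_m$ by $\bar\mu_m$, we obtain

$$
\begin{aligned}
\bar\mu_0={}&\tfrac12b\,(1-3g^2+20g^4-175g^6+1764g^8-19404g^{10})\\
&+\tfrac18b^2(3-24g^2+225g^4-2340g^6+26166g^8)\\
&+\tfrac18b^3(1-15g^2+189g^4-2331g^6)\\
&-b^4\big(\tfrac5{64}-\tfrac98g^2+14g^4\big)-b^5\big(\tfrac3{32}-\tfrac{35}{16}g^2\big)+\tfrac7{640}b^6,\\[4pt]
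2\bar\mu_2={}&b\,(1-10g^2+105g^4)+\tfrac32b^2(1-15g^2)+\tfrac34b^3,\qquad 2\bar\mu_4=b .
\end{aligned} \tag{6.4}
$$

Write $\zeta_n=\zeta(n)$. Since $K_{mn}=O(g^{2(m+n)})$, the only kernel elements we need are

$$
K_{21}=4\zeta_3g^6-40\zeta_5g^8+420\zeta_7g^{10},\qquad K_{41}=4\zeta_5g^{10},\qquad K_{23}=8\zeta_5g^{10}. \tag{6.5}
$$

Terms quadratic in $K$ first appear at order $g^{14}$. Equations (5.2) and (6.3) therefore give

$$
W=\bar\mu_0-2K_{21}\,\bar\mu_2\,\partial_b\bar\mu_0-2K_{41}\bar\mu_4-K_{23}\bar\mu_2+O(g^{14}). \tag{6.6}
$$

We express the result as $W=\sum_k(-\beta)^k\kappa_k/k!$. By (3.8), $\kappa_k$ is the $k$th cumulant per site of the anomalous dimensions of long operators. Through six loops,

$$
\begin{aligned}
\kappa_1={}&g^2-3g^4+20g^6-(175+4\zeta_3)g^8+(1764+52\zeta_3+40\zeta_5)g^{10}\\
&-(19404+620\zeta_3+536\zeta_5+420\zeta_7)g^{12},\\
\kappa_2={}&3g^4-24g^6+225g^8-(2340+48\zeta_3)g^{10}+(26166+864\zeta_3+480\zeta_5)g^{12},\\
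\kappa_3={}&6g^6-90g^8+1134g^{10}-(13986+360\zeta_3)g^{12},\\
\kappa_4={}&-30g^8+432g^{10}-5376g^{12},\\
\kappa_5={}&-360g^{10}+8400g^{12},\qquad\qquad \kappa_6=504g^{12}.
\end{aligned} \tag{6.7}
$$

Finally, let $\beta_0=\ln2$. Equation (5.3) reads $T_H/T_0=1+\sum_k(-1/T_H)^{k-1}\kappa_k/k!$, and its solution is

$$
\boxed{
\begin{aligned}
\frac{T_H}{T_0}={}&1+g^2-\Big(3+\tfrac32\beta_0\Big)g^4+\Big(20+\tfrac{27}2\beta_0+\beta_0^2\Big)g^6\\
&-\Big(175+4\zeta_3+\tfrac{261}2\beta_0+\tfrac{77}4\beta_0^2-\tfrac54\beta_0^3\Big)g^8\\
&+\Big(1764+52\zeta_3+40\zeta_5+(1371+24\zeta_3)\beta_0+\tfrac{1083}4\beta_0^2-\tfrac{69}4\beta_0^3-3\beta_0^4\Big)g^{10}\\
&-\Big(19404+620\zeta_3+536\zeta_5+420\zeta_7+(15378+462\zeta_3+240\zeta_5)\beta_0\\
&\qquad+\big(\tfrac{14117}4+60\zeta_3\big)\beta_0^2-\tfrac{337}2\beta_0^3-\tfrac{175}2\beta_0^4+\tfrac7{10}\beta_0^5\Big)g^{12}+O(g^{14}).
\end{aligned}} \tag{6.8}
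$$

The terms through $g^4$ reproduce (1.1). The dressing phase first contributes at four loops, where it lowers $T_H$. If we keep only the leading term of each $\kappa_k$, we recover the one-loop-Hamiltonian expansion of Harmark and Orselli, eq. (4.14) of hep-th/0608115, with $\tilde\lambda=4g^2$.

### 6.2 Direct evaluation from the dilatation operator

The cumulants can also be computed as traces of the explicit Hamiltonians. We take $D_2,\dots,D_8$ from Table 1 of [17] and $D_{10}$ from Table 5 of [19], with the similarity parameters set to zero.

Write $P_{i,i+1}=\frac12(1+S_i)$ with $S_i=\vec\sigma_i\cdot\vec\sigma_{i+1}$, and let $H_c=\sum_i\vec\sigma_i\cdot\vec\sigma_{i+c}$. Project each operator onto $L$, $H_1$ and $H_2$ using the trace inner product. A translation-summed product of $k$ distinct nearest-neighbor transpositions, with $r$ pairs that share a site, projects to $2^{-k}(L+kH_1+rH_2)$. The few products with a repeated transposition are reduced using $e_i^2=2e_i$ and $e_ie_{i\pm1}e_i=e_i$, where $e_i=1-P_{i,i+1}$. The coefficients are:

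| | $L$ | $H_1$ | $H_2$ |
|---|---|---|---|
| $D_2$ | $1$ | $-1$ | $0$ |
| $D_4$ | $-3$ | $4$ | $-1$ |
| $D_6$ | $20$ | $-29$ | $10$ |
| $D_8$ | $-175-4\zeta_3$ | $264+8\zeta_3$ | $-110-4\zeta_3$ |
| $D_{10}$ | $1764+52\zeta_3+40\zeta_5$ | $-2722-108\zeta_3-80\zeta_5$ | not needed |

The first column reproduces $\kappa_1$ through five loops.

For the higher cumulants, let $\langle\!\langle\cdots\rangle\!\rangle$ denote the connected normalized trace per site. The Pauli algebra gives

$$
\langle\!\langle H_cH_{c'}\rangle\!\rangle=3\delta_{cc'},\qquad
\langle\!\langle H_1^3\rangle\!\rangle=-6,\qquad
\langle\!\langle H_1^2H_2\rangle\!\rangle=6,\qquad
\langle\!\langle H_1^4\rangle\!\rangle=-30 .
$$

The operators $D_2$ and $D_4$ equal their projections. The remainder of $D_6$ is $-\frac12\sum_i(S_iS_{i+1}S_{i+2}+S_{i+2}S_{i+1}S_i)$, whose squared norm per site is $15$. The orders $g^4$ to $g^{12}$ of $\kappa_2$ are therefore

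$$
\begin{aligned}
g^4:&\quad 3,\\
g^6:&\quad -6\cdot4=-24,\\
g^8:&\quad 6\cdot29+3\cdot17=225,\\
g^{10}:&\quad -6(264+8\zeta_3)-6\cdot126=-2340-48\zeta_3,\\
g^{12}:&\quad 6(2722+108\zeta_3+80\zeta_5)+6(1166+36\zeta_3)+3\cdot941+15\\
&\qquad=26166+864\zeta_3+480\zeta_5 .
\end{aligned}
$$

Similarly $\kappa_3=6g^6+3(-24-6)g^8+\cdots$ and $\kappa_4=-30g^8+\cdots$.

All of these agree with (6.7). The operators through $D_8$ were obtained in [17] without assuming integrability, so together with Section 3 this establishes (6.8) through four loops independently of the Bethe ansatz. The agreement at five and six loops tests (5.1)–(5.2), including the way the dressing phase enters.

## 7. Concluding remarks

We have shown that necklaces with arbitrarily many pendants can be summed into a Polya formula with a corrected letter partition function. Given the asymptotic Bethe ansatz, that function is fixed at all loops by one integral equation. This extends the two-loop Hagedorn temperature of [5] to a convergent all-orders series, whose first six orders are given in (6.8). As in [5], this temperature measures the growth of the number of states within the sector. It is not the Hagedorn temperature of the full theory in a heat bath.

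Our statements hold to all orders in perturbation theory. Wrapping interactions affect only the regular factor $e^{\mathcal R}$ in (3.6), which we have not computed. We have not bounded them uniformly in $L$ at finite coupling. We have therefore not proved that the sum of the series equals the growth rate of the exact finite-coupling spectrum, although we expect this for small $g$.

It would be interesting to continue (5.1)–(5.3) to strong coupling. This would address the question, raised in [5], of whether the sector keeps a finite Hagedorn temperature there. The argument of Section 3 also applies to other finite bosonic alphabets with a local, length-preserving dilatation operator, whether or not it is integrable.
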